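\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Z{\mathbf{Z}}
\def\calC{\mathcal{C}}
\def\calP{\mathcal{P}}

\begin{document}

\title{Random generation with arbitrary cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be drawn at random from two nontrivial conjugacy classes of $S_n$. For every pair of classes we determine, up to $o(1)$, the probability that $\langle\pi,\pi'\rangle\geq A_n$. If both permutations move an unbounded number of points, then intransitivity is asymptotically the only obstruction. Otherwise there are exactly two more, one arithmetic and one combinatorial. We deduce necessary and sufficient conditions for the probability to tend to $1$, and for it to stay away from $0$. This removes the fixed-point hypothesis from a theorem of Eberhard and Garzoni, and settles the case left undetermined by their later asymptotic formula.
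\end{abstract}

\maketitle

\section{Introduction}

Suppose we are told the cycle types of two permutations $\pi,\pi'\in S_n$ and nothing else. How likely is it that $G=\langle\pi,\pi'\rangle$ contains $A_n$?

Eberhard and Garzoni~\cite{EG1} showed that if both permutations have $o(n^{2/3})$ fixed points, then only fixed points and $2$-cycles matter. When $\pi$ fixes more points than this, three further things can go wrong. A cycle of $\pi'$, of any length, may avoid the support of $\pi$. The cycle lengths of $\pi'$ may have a common prime factor $p$, and $G$ may preserve a partition into $p$ blocks. Finally, the pair $(\pi,\pi')$ may have a rotational symmetry.

We prove that this list is complete, and we compute the cost of each item. Throughout, $\pi$ and $\pi'$ are independent uniform elements of nontrivial conjugacy classes $\calC,\calC'\subset S_n$. They have $c_j$ and $c'_j$ cycles of length $j$, and $c$ and $c'$ cycles in all, fixed points included. We name the classes so that
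\[
  c_1\geq c'_1 .
\]
Let $\ell$ be the minimum and $g$ the greatest common divisor of the cycle lengths of $\pi'$, and put
\[
  s=n-c_1,\qquad f=\frac{c_1}{n},\qquad
  \lambda=\sum_{j\geq1}c'_jf^j,\qquad b=n+1-c-c'.
\]
Define $\theta=0$ if $b<0$, and otherwise
\[
  \theta=\prod_{p\mid g,\ p\text{ prime}}(1-p^{-b}).
\]

\begin{theorem}\label{thm:criteria}
Let $\calC,\calC'$ be any nontrivial conjugacy classes with $c_1\geq c'_1$.
\begin{enumerate}
\item If $\pi'$ is not an $n$-cycle, then $\P(G\geq A_n)=1-o(1)$ if and only if
\[
  \lambda=o(1)\quad\text{and}\quad c_2c'_2=o(n^2).
\]
If $\pi'$ is an $n$-cycle, then $\P(G\geq A_n)=\theta+o(1)$.
\item $\P(G\geq A_n)=\Omega(1)$ if and only if
\[
  \lambda=O(1),\quad c_2+c'_2=n-\Omega(n),\quad s\ell=\Omega(n),
  \quad\text{and}\quad\theta=\Omega(1).
\]
\end{enumerate}
\end{theorem}

These criteria come from a formula for the probability itself. Write $x=c_1/n^{1/2}$ and $y=2c_2/n$, define $x',y'$ likewise, and let
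\begin{align*}
  Q&=\prod_{j\geq1}(1-f^j)^{c'_j},\\
  D&=(1-yy')^{1/2}\exp\left(-\frac{yy'\,(xx'+\frac12x^2y')+\frac12x'^2y}{1-yy'}\right),
\end{align*}
with $D=0$ if $yy'=1$. For bounded $s$ we need two other quantities. The first is
\[
  \kappa=\sum_{\calP}(-1)^{|\calP|-1}(|\calP|-1)!\,
  \prod_{j\geq2}\Bigl(\sum_{X\in\calP}(|X|/n)^j\Bigr)^{c_j},
\]
where $\calP$ runs over the partitions of $\{1,\dots,n\}$ into $\pi'$-invariant sets. The second, $\rho$, equals $1$ unless $\pi$ is a single $s$-cycle and $c'=s$. In that case $\rho$ is the probability that the $s$ cycle lengths of $\pi'$, written around a circle in random order, form a pattern with no nontrivial rotational symmetry.

\begin{theorem}\label{thm:formula}
Let $\calC,\calC'$ be any nontrivial conjugacy classes with $c_1\geq c'_1$.
\begin{enumerate}
\item If $s\to\infty$, then $\P(G\text{ transitive})$ and $\P(G\geq A_n)$ both equal $QD+o(1)$.
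\item If $s=O(1)$, then
\[
  \P(G\text{ transitive})=\kappa+O(1/n),\qquad
  \P(G\geq A_n)=\kappa\rho\theta+O(1/n).
\]
\end{enumerate}
\end{theorem}

Every sequence of pairs of classes has a subsequence of one of these two kinds, so no case is left out. In particular the gap between transitivity and generation has a uniform description.

\begin{corollary}\label{cor:gap}
Uniformly over all nontrivial $\calC,\calC'$ with $c_1\geq c'_1$,
\[
  \P(G\geq A_n)=\rho\,\theta\,\P(G\text{ transitive})+o(1).
\]
\end{corollary}

The subject begins with Dixon~\cite{dixon}, who showed that two uniform permutations almost surely generate a group containing $A_n$. Shalev~\cite{shalev} did the same for a random conjugate pair, and Babai and Hayes~\cite{BH} for a uniform permutation together with any given permutation having $o(n)$ fixed points. The closest results to ours are two theorems of Eberhard and Garzoni, and we use both. The first, \cite[Theorem~1.1]{EG1}, is equivalent to the case $c_1=o(n^{2/3})$ of Theorem~\ref{thm:criteria}. We need the following part of it.
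\begin{enumerate}
\item[(A)] If $c_1,c'_1=o(n^{2/3})$ and $(c_1+c_2^{1/2})(c'_1+{c'_2}^{1/2})=o(n)$, then $\P(G\geq A_n)\to1$.
\end{enumerate}
Sufficient conditions for the wider range $c_1\leq n^{1-\Omega(1)}$ are indicated in \cite[Section~2.5]{EG1}. There the example of an $n$-cycle and a transposition is given as evidence that an unconditional criterion would be hard to formulate. The second theorem, \cite[Theorem~1.1]{EG2}, contains the following formula.
\begin{enumerate}
\item[(B)] If $x,x',y,y'$ tend to finite limits, then $\P(G\text{ transitive})$ and $\P(G\geq A_n)$ both equal
\[
  (1-yy')^{1/2}\exp\left(-\frac{xx'+\frac12x^2y'+\frac12x'^2y}{1-yy'}\right)+o(1),
\]
where the main term is read as $0$ if $yy'=1$.
\end{enumerate}
That theorem also gives the limit $0$ when $yy'\to1$, or when $x\to\infty$ and $x'\gg1$. It leaves the remaining case $x\to\infty$, $x'\to0$ undetermined.

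For bounded $x$, Theorem~\ref{thm:formula} is just a restatement of (B). What is new here is the whole of the undetermined case, in which $c_1$ can be anything from slightly more than $n^{1/2}$ up to $n-2$. Unlike (A) and (B), our theorem implies the result of Babai and Hayes just quoted (Remark~\ref{rem:BH}).

As an application we consider a question of the kind studied by Guralnick and Kantor~\cite{GK}: how well does a class perform against its worst partner? Let $w(\calC')$ be the minimum over $1\neq\pi\in S_n$ of the probability that $\langle\pi,\pi'\rangle\geq A_n$ for random $\pi'\in\calC'$. Asymptotically the worst partner is always a transposition.

\begin{corollary}\label{cor:worst}
If $\calC'$ consists of $n$-cycles, then $w(\calC')=\varphi(n)/n+o(1)$. If its elements have exactly two cycles, of coprime lengths, then $w(\calC')=2\ell(n-\ell)/n^2+o(1)$. For every other nontrivial class $w(\calC')=0$.
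\end{corollary}

\subsection{Notation and conventions}

Permutations act on the right of $[n]=\{1,\dots,n\}$. Asymptotic statements refer to a sequence of pairs of classes with $n\to\infty$. ``Almost surely'' means with probability $1-o(1)$, and $X\ll Y$ means $X=O(Y)$. An estimate of the form $o(\cdot)$, $O(\cdot)$ or $\Omega(\cdot)$ holds if and only if every subsequence has a further subsequence along which it holds. We may therefore assume, when convenient, that any given parameter has a finite or infinite limit.

Let $S$ be the support of $\pi$, so that $|S|=s$. Let $\nu\leq s/2$ be the number of nontrivial cycles of $\pi$. Since $c=n-s+\nu$, we have
\begin{equation}\label{eq:b}
  b=s-\nu-c'+1.
\end{equation}
Our events are invariant under simultaneous conjugation, so we regard $\pi'$ as fixed. To sample $\pi$, fix $\pi_0\in S_s$ having $c_j$ cycles of length $j$ for each $j\geq2$. An injection $\psi\colon[s]\to[n]$ determines an element $\pi\in\calC$ with support $\psi([s])$ by the rule
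\[
  \psi(i)^\pi=\psi(i^{\pi_0}).
\]
If $\psi$ is uniform, then so is $\pi$.

\subsection{Organization of the paper}

Section~\ref{sec:obstructions} computes the probabilities of the three obstructions and illustrates them with examples.

Section~\ref{sec:intransitive} treats transitivity. We delete from the cycles of $\pi'$ all points outside $S$, a device that Babai and Hayes~\cite{BH} used for uniform $\pi'$ (see also \cite{lucchini}). In our setting the resulting permutation of $S$ is not uniform. We show that in the range that matters it has so few short cycles that (A) applies in degree $s$.

Section~\ref{sec:transitive} treats transitive groups not containing $A_n$. The estimates of \cite{EG1} suffice when $s\gg n$, but they need $c+c'$ to be well below $n$. For $s=o(n)$ we prove estimates at the scale of $s$. For bounded $s$ we classify the block systems that occur with nonnegligible probability. The classification of finite simple groups enters through the quoted results on primitive groups, including those of \cite{EG1,EG2}.

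Section~\ref{sec:consequences} deduces Theorem~\ref{thm:criteria} and the corollaries.

\section{The obstructions}\label{sec:obstructions}

\subsection{Cycles that avoid the support}

Let $Z$ be the number of cycles of $\pi'$ disjoint from $S$. Each such cycle is an orbit of $G$, so $G$ is intransitive if $Z>0$.

\begin{lemma}\label{lem:Z}
If $s\to\infty$ and $c_1\geq n^{1/2}$, then $\P(Z=0)=Q+o(1)$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_{c'}$ be the cycle lengths of $\pi'$. For $u>0$, let $F_u\subset[n]$ contain each point independently with probability $e^{-u}$. The probability that $F_u$ contains no cycle of $\pi'$ is
\[
  q(u)=\prod_i(1-e^{-u\ell_i}).
\]
Put $u_0=\log(1/f)$, so that $q(u_0)=Q$, and let
\[
  N=nu_0,\qquad\eta=(\log N)^{-2},\qquad u_\pm=(1\pm\eta)u_0.
\]
We have $N\geq s\to\infty$. Moreover $f\geq N^{-1/2}$ for large $n$, since either $u_0\geq1$ and $N\geq n$, or else $f>1/e$. In particular $\eta u_0\to0$.

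Let $u\leq2u_0$ and $L=\sum_ie^{-u\ell_i}$. Differentiating, and separating the terms with $u\ell_i\leq\log N$ from the others, we find
\[
  0\leq uq'(u)\leq e^{1-L}\sum_iu\ell_ie^{-u\ell_i}
  \leq e^{1-L}\Bigl(L\log N+\frac{un}{N}\Bigr)\leq\log N+2e.
\]
Hence $q(u_\pm)=Q+O(\eta\log N)=Q+o(1)$.

The size of $F_{u_\pm}$ has mean $c_1e^{\mp\eta u_0}=c_1\mp(1+o(1))\eta u_0c_1$ and variance at most $(1+o(1))u_0c_1$. Since
\[
  \eta^2u_0c_1=\eta^2fN\geq\eta^2N^{1/2}\to\infty,
\]
Chebyshev's inequality shows that almost surely $|F_{u_+}|<c_1$ and $|F_{u_-}|>c_1$. Now $F_u$ is uniform given its size, and the probability that a uniform $k$-set contains no cycle of $\pi'$ is nonincreasing in $k$. At $k=c_1$ this probability is $\P(Z=0)$. Therefore
\[
  q(u_-)-o(1)\leq\P(Z=0)\leq q(u_+)+o(1).\qedhere
\]
\end{proof}

\begin{example}
Let $\pi'$ be an $(n-1)$-cycle. If $s\sim n/2$, then Theorem~\ref{thm:formula} gives $\P(G\geq A_n)\to1/2$. A Poisson approximation as in \cite{EG1} would predict $e^{-1/2}$. If $s\sim n^{1/2}$, then the probability tends to $0$, and the only condition of Theorem~\ref{thm:criteria}(2) that fails is $s\ell=\Omega(n)$.
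\end{example}

\begin{example}
Let $\pi'$ have $r$ cycles of equal length, where $r\to\infty$ and $r\leq n^{1/2}$. If $s=r(\log r+t+o(1))$ with $t$ fixed, then $f^{n/r}\sim e^{-t}/r$. Theorem~\ref{thm:formula} gives $\P(G\geq A_n)\to\exp(-e^{-t})$, however the support of $\pi$ is divided into cycles.
\end{example}

\subsection{Common factors of the cycle lengths}\label{subsec:graph}

For the rest of this section $s$ is bounded. In this case we let $\psi\colon[s]\to[n]$ be a uniformly random \emph{map}. It is injective with probability $1-O(1/n)$, so the change is harmless. Statements about $\pi$ or $G$ refer to injective $\psi$.

Define a bipartite multigraph $\Gamma$ with edge set $[s]$. Its vertices are the $\nu$ cycles of $\pi_0$ and the $c'$ cycles of $\pi'$. The edge $i$ joins the cycle of $\pi_0$ containing $i$ to the cycle of $\pi'$ containing $\psi(i)$. The orbits of $G$ correspond to the components of $\Gamma$. By \eqref{eq:b}, $\Gamma$ can be connected only if $b\geq0$.

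For a prime $p$, let $E_p$ be the event that some map $\chi\colon[n]\to\Z/p\Z$ satisfies
\begin{equation}\label{eq:chi}
  \chi(\alpha^{\pi'})=\chi(\alpha)+1\quad(\alpha\in[n]),\qquad
  \chi(\psi(i^{\pi_0}))=\chi(\psi(i))\quad(i\in[s]).
\end{equation}
The first condition forces $p\mid g$. If $E_p$ holds, then the $p$ fibres of $\chi$ are permuted cyclically by $\pi'$ and are each preserved by $\pi$. They are not singletons because $\pi\neq1$, so $G$ is not primitive.

\begin{lemma}\label{lem:theta}
Condition on any connected value of $\Gamma$. Then the events $E_p$ with $p\mid g$ are independent, and $E_p$ has probability $p^{-b}$. Thus none of them occurs with probability exactly $\theta$.
\end{lemma}

\begin{proof}
Identify each $j$-cycle of $\pi'$ with $\Z/j\Z$ so that $\pi'$ adds $1$, and let $t_i$ be the coordinate of $\psi(i)$. Given $\Gamma$, the vector $(t_i)$ is uniform modulo $g$.

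A map $\chi$ satisfies the first condition in \eqref{eq:chi} if and only if on each cycle $v$ of $\pi'$ it has the form $t\mapsto t-a_v$ for a constant $a_v$. Hence $E_p$ holds if and only if there is a function $a$ from the vertices of $\Gamma$ to $\Z/p\Z$ such that $t_i\equiv a_u+a_v\pmod p$ whenever the edge $i$ joins $u$ to $v$. As $\Gamma$ is connected and bipartite, the linear map $a\mapsto(a_u+a_v)_i$ has a one-dimensional kernel. Its image therefore has dimension $\nu+c'-1=s-b$, and $E_p$ has probability $p^{-b}$. Independence follows from the Chinese remainder theorem.
\end{proof}

\subsection{Rotational symmetry}

Suppose that $\nu=1$, that $c'=s$, and that $\Gamma$ is connected. Then $\Gamma$ is a star: each cycle of $\pi'$ contains $\psi(i)$ for exactly one $i$. Let $L(i)$ be the length of that cycle. We call $\Gamma$ a \emph{periodic star} if, for some $0<d<s$, we have $L(i^{\pi_0^d})=L(i)$ for all $i$.

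\begin{lemma}\label{lem:rho}
If $\Gamma$ is a periodic star and $n\geq4$, then $G\not\geq A_n$. Given that $\Gamma$ is connected, it is a periodic star with probability $1-\rho$.
\end{lemma}

\begin{proof}
For a periodic star, the rule
\[
  \alpha^{\pi'^t}\mapsto(\alpha^{\pi^d})^{\pi'^t}\qquad(\alpha\in S,\ t\in\Z)
\]
defines a nontrivial permutation of $[n]$ commuting with $\pi'$. It preserves $S$ and acts there as $\pi^d$, so it also commutes with $\pi$. But $A_n$ has trivial centralizer in $S_n$.

If $\nu=1$ and $c'=s$, then a connected $\Gamma$ amounts to a bijection between $[s]$ and the cycles of $\pi'$. All bijections are equally likely, so the second claim is the definition of $\rho$. In all other cases there are no periodic stars and $\rho=1$.
\end{proof}

\begin{example}
Let $\pi$ be a $4$-cycle, and let $\pi'$ have cycle lengths $a,a,a+1,a+1$. Then $\theta=1$, $\kappa\to4!/4^4$ and $\rho=2/3$. By Theorem~\ref{thm:formula}, $G$ is transitive with probability tending to $3/32$, but contains $A_n$ with probability tending to $1/16$.
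\end{example}

The last two constructions are familiar from dessins d'enfants, where they arise by composing a covering with a power map; see \cite{LZ} for background.

\section{Intransitive subgroups}\label{sec:intransitive}

\subsection{Bounded support}

\begin{lemma}\label{lem:kappa}
The graph $\Gamma$ is connected with probability $\kappa$. Hence if $s=O(1)$, then $\P(G\text{ transitive})=\kappa+O(1/n)$.
\end{lemma}

\begin{proof}
The components of $\Gamma$ determine a partition of $[n]$ into $\pi'$-invariant sets. It refines a given such partition $\calP$ if and only if $\psi$ maps each cycle of $\pi_0$ into a single part of $\calP$. This has probability $\prod_{j\geq2}(\sum_{X\in\calP}(|X|/n)^j)^{c_j}$. Now apply M\"obius inversion in the lattice of partitions of the set of cycles of $\pi'$. The M\"obius function from $\calP$ to the one-part partition is $(-1)^{|\calP|-1}(|\calP|-1)!$.
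\end{proof}

\subsection{Unbounded support}

Let $\sigma$ be the permutation of $S$ that sends $\alpha$ to the first of $\alpha^{\pi'},\alpha^{\pi'^2},\dots$ lying in $S$. Let $d_i$ be the number of $i$-cycles of $\sigma$. Equivalently, $d_i$ counts the cycles of $\pi'$ that meet $S$ in exactly $i$ points.

\begin{lemma}\label{lem:short}
If $s\to\infty$, $x\to\infty$ and $\lambda=O(1)$, then $\E d_1=o(s^{1/2})$ and $\E d_2=o(s)$.
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$ and $w_j=js/n$. For $j\geq i$, a given $j$-cycle meets the uniform $s$-set $S$ in exactly $i$ points with probability at most
\[
  \binom ji\Bigl(\frac sn\Bigr)^i\Bigl(\frac{c_1}{n-i}\Bigr)^{j-i}\leq e^iw_j^if^{j-i}.
\]
Here we used $(n/(n-i))^{n-i}\leq e^i$.

Put $T=8$ if $f\leq s^{-1/4}$, and $T=2\log s$ otherwise. In both cases $w_j>T$ implies $f^j\leq s^{-2}$: in the first because $j\geq w_j$, and in the second because $f^j\leq e^{-w_j}$. Also $\sum_jc'_jw_j=s$, so $\sum_jc'_jw_j^i\leq s^2$. Splitting the sum at $w_j=T$ gives
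\[
  \E d_i\leq e^if^{-i}\sum_jc'_jw_j^if^j\leq e^if^{-i}(T^i\lambda+1)\ll(T/f)^i.
\]
It remains to check that $T/f=o(s^{1/2})$. In the first case $s\sim n$ and $T/f=8n^{1/2}/x$. In the second case $T/f\leq2s^{1/4}\log s$.
\end{proof}

\begin{lemma}\label{lem:one-orbit}
If $s\to\infty$, $x\to\infty$ and $\lambda=O(1)$, then almost surely $S$ lies in a single orbit of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short} and Markov's inequality, there is a sequence $\epsilon\to0$ such that almost surely $d_1+d_2^{1/2}\leq\epsilon s^{1/2}$. Condition on a set $S$ with this property. Then $\sigma$ is determined, while $\pi|_S$ is uniform in a fixed-point-free conjugacy class of $\operatorname{Sym}(S)$. We have
\[
  (0+c_2^{1/2})(d_1+d_2^{1/2})\leq\epsilon s.
\]
So (A), applied in degree $s$, shows that $\langle\pi|_S,\sigma\rangle$ is transitive on $S$ with probability $1-o(1)$. This is uniform in $S$, since (A) holds along every sequence satisfying its hypotheses. Finally, $\pi|_S$ and $\sigma$ both keep each point within its $G$-orbit.
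\end{proof}

We record for repeated use that
\begin{equation}\label{eq:lambda}
  xx'+\tfrac12x^2y'=c'_1f+c'_2f^2\leq\lambda.
\end{equation}

\begin{theorem}\label{thm:transitive}
If $s\to\infty$, then $\P(G\text{ transitive})=QD+o(1)$. If in addition $x=O(1)$ or $\lambda\to\infty$, then $\P(G\geq A_n)=QD+o(1)$.
\end{theorem}

\begin{proof}
Suppose first that $x=O(1)$. Then $x'=O(1)$ and $f=O(n^{-1/2})$, so
\[
  -\log Q=(1+O(f))\lambda=xx'+\tfrac12x^2y'+o(1).
\]
Thus $QD$ differs by $o(1)$ from the expression in (B), and both claims follow.

Now let $x\to\infty$. If $\lambda\to\infty$, then $Q\leq e^{-\lambda}\to0$, and both probabilities tend to $0$ by Lemma~\ref{lem:Z}. If $\lambda=O(1)$, then \eqref{eq:lambda} gives $x',y'\to0$ and $D\to1$. When $S$ lies in a single orbit, $G$ is transitive if and only if $Z=0$. Lemmas~\ref{lem:Z} and~\ref{lem:one-orbit} therefore give $\P(G\text{ transitive})=Q+o(1)$.
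\end{proof}

\section{Transitive subgroups}\label{sec:transitive}

We begin by showing that a bound on $\lambda$ limits the number of cycles of $\pi'$.

\begin{lemma}\label{lem:few}
Assume $s\to\infty$ and $\lambda=O(1)$.
\begin{enumerate}
\item If $f\gg1$, then $c'\ll s/\log s$.
\item If $c_2+c'_2=n-\Omega(n)$, then $b\gg s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a constant $K$ with $f\geq e^{-Ks/n}$. A cycle of $\pi'$ of length at most $(n\log s)/(2Ks)$ contributes at least $s^{-1/2}$ to $\lambda$, so there are $O(s^{1/2})$ such cycles. There are at most $2Ks/\log s$ longer ones.

(2) If $f\gg1$, then $b\geq s/2-c'\gg s$ by \eqref{eq:b} and part (1). If $f\to0$, then $c\leq c_1+c_2+(n-2c_2)/3$ and the same bound for $c'$ give
\[
  c+c'\leq2c_1+\frac{2n+c_2+c'_2}{3}=n-\Omega(n).\qedhere
\]
\end{proof}

In the next two subsections we count the overgroups of $\pi'$ as in \cite[Section~4]{EG1}. We then bound the probability that a random permutation of small support lies in any one of them.

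\subsection{Imprimitive subgroups}

\begin{lemma}\label{lem:imprimitive}
Assume $s\to\infty$, $s=o(n)$ and $c'=o(s)$. Then almost surely $G$ preserves no partition of $[n]$ into $k$ blocks of size $m$ with $k,m\geq2$.
\end{lemma}

\begin{proof}
For each $k$, the permutation $\pi'$ preserves at most $k^{c'}$ partitions into $k$ equal blocks \cite[Lemma~4.3]{EG1}. We claim that for large $n$, uniformly in $k$, any one of them is preserved by $\pi$ with probability at most $k^{-s/7}$. This suffices, because $\sum_{k\geq2}k^{c'-s/7}\to0$.

Suppose $m\geq3$. A block that is moved by $\pi$ lies inside $S$, so the permutation $\tau$ induced by $\pi$ on the blocks moves at most $r=\lfloor s/m\rfloor$ of them. There are at most $\binom krr!\leq k^{s/3}$ such $\tau$. Fix one, and reveal the values of $\psi$ in order along the cycles of $\pi_0$. For $\pi$ to induce $\tau$, every value except the first in its cycle must fall in a block prescribed by the previous value. Each time, this has conditional probability at most
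\[
  \frac m{n-s}=\frac{1+o(1)}k\leq k^{-0.99}.
\]
There are $s-\nu\geq s/2$ such values, so the total probability is at most $k^{s/3-0.495s}\leq k^{-s/7}$.

Suppose $m=2$. If $\pi$ preserves the partition, then it commutes with the involution that exchanges the two points of each block. This involution then preserves $S$, and pulls back under $\psi$ to a fixed-point-free involution $\iota$ of $[s]$ commuting with $\pi_0$.

To specify $\iota$, first choose its action on the $\nu$ cycles of $\pi_0$. This action has order at most $2$, so there are at most $2^\nu\nu^{\nu/2}$ choices. Then choose the image of one base point from each cycle, in at most $\prod_{j\geq2}j^{c_j}\leq2^s$ ways. So there are at most $4^ss^{s/4}$ possibilities for $\iota$. For each of them, $\psi$ maps all $s/2$ orbits of $\iota$ to blocks with probability at most $(n-s)^{-s/2}$. For large $n$ the total is at most
\[
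  4^ss^{s/4}(n-s)^{-s/2}\leq6^sn^{-s/4}\leq k^{-s/7}.\qedhere
\]
\end{proof}

\subsection{Primitive subgroups}

We use three facts about primitive groups $M\leq S_n$ that do not contain $A_n$.
\begin{enumerate}
\item[(P1)] Every nontrivial element of $M$ moves at least $(n^{1/2}-1)/2$ points (see \cite[Sections~5.3 and~5.4]{DM}).
\item[(P2)] $|M|<50\,n^{\sqrt n}$ (Mar\'oti~\cite{maroti}).
\item[(P3)] These groups form at most $n^{O(\log n)}$ conjugacy classes (Pyber and Shalev~\cite{PS}).
\end{enumerate}
When $s$ is close to $n^{1/2}$, neither (P1) nor (P2) excludes $M$ directly. There we view $M$ as a code with large minimum distance; compare the counts of elements of given support in \cite{KPS}.

\begin{lemma}\label{lem:primitive}
Assume $s\to\infty$, $s=o(n)$ and $c'\ll s/\log s$. Then almost surely $G$ lies in no primitive group other than $A_n$ and $S_n$.
\end{lemma}

\begin{proof}
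Let $M$ be as above. By double counting, the number of conjugates of $M$ that contain $\pi'$ is at most
\[
  \frac{n!}{|M|}\cdot\frac{|\calC'\cap M|}{|\calC'|}\leq\frac{n!}{|\calC'|}
  =\prod_jj^{c'_j}c'_j!\leq n^{c'}.
\]
By (P3), the probability we wish to bound is therefore at most
\begin{equation}\label{eq:primitive}
  n^{c'+O(\log n)}\max_M\P(\pi\in M).
\end{equation}

Suppose $s\geq(n\log n)^{1/2}$. The centralizer of $\pi_0$ in $S_s$ has order at most $s^\nu\leq n^{s/2}$, so for large $n$
\[
  |\calC|\geq(n-s)^sn^{-s/2}\geq n^{s/3}.
\]
By (P2), the quantity \eqref{eq:primitive} is at most $n^{c'+O(\sqrt n)-s/3}=o(1)$.

Suppose $s<(n\log n)^{1/2}$, so that $c'=o(n^{1/2})$. Let $h=\lfloor n^{1/2}/10\rfloor$. By (P1) we may assume $s\geq h$. Fix an $h$-set $H\subset[s]$, and condition on the values of $\psi$ outside $H$. The permutations arising from two completions $\psi_1,\psi_2$ agree outside the set
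\[
  \psi_1(H)\cup\psi_2(H)\cup\{\psi(i):i\notin H,\ i^{\pi_0}\in H\}.
\]
This set has at most $3h<(n^{1/2}-1)/2$ points. By (P1), at most one element of $M$ arises from a completion, and its support determines $\psi(H)$. But $\psi(H)$ is uniform among $\binom{n-s+h}{h}\geq((n-s)/h)^h\geq n^{h/2}$ sets. Hence $\P(\pi\in M)\leq n^{-h/2}$, and \eqref{eq:primitive} is again $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}(1)]
By Theorem~\ref{thm:transitive} we may assume that $x\to\infty$ and $\lambda=O(1)$, and we need only show that
\begin{equation}\label{eq:goal}
  \P(G\text{ is transitive and }G\not\geq A_n)=o(1).
\end{equation}
If $s=o(n)$, this follows from Lemmas~\ref{lem:few}(1), \ref{lem:imprimitive} and~\ref{lem:primitive}. Suppose $s\gg n$. By \eqref{eq:lambda} we have $c'_2=o(n)$, so Lemma~\ref{lem:few}(2) gives $c+c'=n-\Omega(n)$. By \cite[Lemmas~4.5 and~4.9]{EG1}, this condition alone implies \eqref{eq:goal}.
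\end{proof}

\subsection{Bounded support}

Let $s=O(1)$, and return to the setting of Subsection~\ref{subsec:graph}. For legibility write $\gamma=\pi'$. Call $\psi$ \emph{generic} if it is injective and neither of the following configurations occurs for any $t\in\Z$:
\begin{enumerate}
\item[(i)] two distinct points $\alpha,\alpha^{\gamma^t}$ of $S$ such that $\gamma^{s!\,t}$ fixes $\alpha$;
\item[(ii)] four distinct points $\alpha,\beta,\alpha^{\gamma^t},\beta^{\gamma^t}$ of $S$ such that $\alpha$ and $\beta$ lie in $\gamma$-cycles of equal length.
\end{enumerate}
In (i), the first point leaves at most $s!$ possibilities for the second. In (ii), the first three points determine the fourth. So $\psi$ is generic with probability $1-O(1/n)$.

\begin{lemma}\label{lem:classify}
Let $n$ be large in terms of $s$. Suppose that $\psi$ is generic, $G$ is transitive, and $G\not\geq A_n$. Then either $E_p$ holds for some prime $p\mid g$, or $\Gamma$ is a periodic star.
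\end{lemma}

\begin{proof}
By (P1), $G$ has a nontrivial block system, say with $k$ blocks. If $\pi$ preserves every block, then $\gamma$ permutes the blocks in a $k$-cycle. Number the blocks along this cycle and reduce modulo a prime $p\mid k$. This gives a map $\chi$ satisfying \eqref{eq:chi}.

So assume that $\pi$ moves some block. Every block moved by $\pi$ lies inside $S$. Any other block meeting $S$ contains a nontrivial cycle of $\pi$. Thus every block that meets $S$ does so in at least two points.

Let $B$ be a block moved by $\pi$, and let $\alpha\in B$. We claim that
\begin{enumerate}
\item[(a)] all points of $B$ lie in $\gamma$-cycles of the same length, and
\item[(b)] $\alpha$ is the only point of $S$ in its $\gamma$-cycle.
\end{enumerate}
Suppose $\alpha^{\gamma^t}\in B$. Then $\gamma^t$ preserves $B$, so $\gamma^{s!\,t}$ fixes $B$ pointwise, as $|B|\leq s$. Since (i) does not occur, $\alpha^{\gamma^t}=\alpha$. It follows that $\gamma^t$ fixes $\alpha$ if and only if it preserves $B$. This holds for every $\alpha\in B$, which proves (a).

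Suppose instead that $\alpha^{\gamma^t}\in S\setminus B$. Then the block $B^{\gamma^t}$ is disjoint from $B$, and it contains a second point $\beta^{\gamma^t}$ of $S$, with $\beta\in B$. By (a) this is a configuration of type (ii), a contradiction. This proves (b).

Let $C$ be the $\pi$-cycle through $\alpha$. Each point of $C$ lies in a block moved by $\pi$, so (b) applies to it. The union of the $\gamma$-cycles meeting $C$ therefore meets $S$ exactly in $C$, and so is $G$-invariant. By transitivity it is all of $[n]$. Hence $S=C$ and $c'=s$.

Finally, $B$ contains $\alpha^{\pi^d}$ for some $0<d<s$. For every $i$, the points $\alpha^{\pi^i}$ and $\alpha^{\pi^{i+d}}$ lie in the block $B^{\pi^i}$, which is moved by $\pi$. By (a) their $\gamma$-cycles have equal length. So $\Gamma$ is a periodic star.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}(2)]
The first formula is Lemma~\ref{lem:kappa}. Let $n$ be large and $\psi$ generic. By Section~\ref{sec:obstructions} and Lemma~\ref{lem:classify}, $G\geq A_n$ if and only if $\Gamma$ is connected, $\Gamma$ is not a periodic star, and no $E_p$ holds. By Lemmas~\ref{lem:kappa}, \ref{lem:rho} and~\ref{lem:theta}, a uniform map $\psi$ satisfies these three conditions with probability exactly $\kappa\rho\theta$.
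\end{proof}

\section{Consequences of the formula}\label{sec:consequences}

We use the following elementary bounds:
\begin{gather}
  \exp\Bigl(-\frac{\lambda}{1-f^\ell}\Bigr)\leq Q\leq\min\{e^{-\lambda},\,1-f^\ell\},\label{eq:Q}\\
  1-e^{-s\ell/n}\leq1-f^\ell\leq s\ell/n,\label{eq:fl}\\
  (1-yy')^{1/2}\exp\Bigl(-\frac{2\lambda}{1-yy'}\Bigr)\leq D\leq(1-yy')^{1/2}.\label{eq:D}
\end{gather}
The last holds for $yy'<1$, by \eqref{eq:lambda} and $x'\leq x$. Note also that $\theta\geq1/\zeta(b)$ for $b\geq2$, so $\theta\to1$ if $b\to\infty$. By \eqref{eq:b}, $\rho\neq1$ only if $b=0$.

\subsection{Theorem~\ref{thm:criteria}(1): Probability tending to one}

Suppose $\lambda=o(1)$ and $c_2c'_2=o(n^2)$. Since $\lambda\geq(1-s/n)^n$, we have $s\to\infty$. Now $Q\geq1-\lambda\to1$, and $D\to1$ by \eqref{eq:D}. So $\P(G\geq A_n)\to1$.

Conversely, suppose that $\P(G\geq A_n)\to1$ and that $\pi'$ is not an $n$-cycle. Then $\ell\leq n/2$, so a uniform map $\psi$ misses a shortest cycle of $\pi'$ with probability at least $2^{-s}$. Thus $\kappa\leq1-2^{-s}$, which forces $s\to\infty$. Hence $QD\to1$, and \eqref{eq:Q} and \eqref{eq:D} give $\lambda\to0$ and $yy'\to0$.

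Finally let $\pi'$ be an $n$-cycle. If $s$ is bounded, then $\kappa=\rho=1$. If $s\to\infty$, then $QD=1-f^n\to1$, and $\theta\to1$ because $b=s-\nu\geq s/2$. In both cases the probability is $\theta+o(1)$.\qed

\begin{remark}\label{rem:BH}
Let $\pi$ have $o(n)$ fixed points and let $\pi'$ be uniform in $S_n$. Then $\E\lambda\leq\sum_jf^j/j\to0$, and almost surely $c'_1,c'_2\leq\log n$. Condition on the class of $\pi'$, and apply Theorem~\ref{thm:criteria}(1) if $c_1\geq c'_1$ and (A) otherwise. We find that $G\geq A_n$ almost surely, which is the result of Babai and Hayes.
\end{remark}

\subsection{Theorem~\ref{thm:criteria}(2): Probability bounded below}

Suppose $s\to\infty$. By \eqref{eq:Q}--\eqref{eq:D}, we have $QD\gg1$ if and only if $\lambda=O(1)$, $s\ell\gg n$ and $1-yy'\gg1$. As $y,y'\in[0,1]$, the last condition is equivalent to $c_2+c'_2=n-\Omega(n)$. These conditions imply $b\to\infty$ by Lemma~\ref{lem:few}(2), so $\theta\gg1$ is then automatic.

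Suppose $s$ is bounded. Then $c_2+c'_2=n-\Omega(n)$ holds trivially. If $\kappa\rho\theta\gg1$, then $\theta\gg1$, so $b\geq0$ and $\lambda\leq c'\leq s$. Also $s\ell/n\geq\kappa\gg1$, since $\psi$ must hit a shortest cycle of $\pi'$ for $\Gamma$ to be connected.

Conversely, suppose that $s$ is bounded, $\theta\gg1$ and $s\ell\gg n$. Then $b\geq0$, that is, $s-\nu\geq c'-1$. Send one point of each cycle of $\pi_0$ to the same cycle of $\pi'$, and use the other $s-\nu$ points to hit all the remaining cycles. This gives a connected value of $\Gamma$, so $\kappa\geq(\ell/n)^s\gg1$.

It remains to bound $\rho$. If $\rho\neq1$, then $b=0$, and $\theta>0$ forces $g=1$. For $n>s$ the $s$ cycle lengths of $\pi'$ are then not all equal. Their nondecreasing arrangement has no rotational symmetry, so $\rho\geq1/s!$. Hence $\kappa\rho\theta\gg1$.\qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
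For bounded $s$ this is Theorem~\ref{thm:formula}(2). Let $s\to\infty$. If $QD\to0$, then both sides tend to $0$. If $QD\gg1$, then we have just seen that $b\to\infty$. So $\rho\theta\to1$, and Theorem~\ref{thm:formula}(1) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
For the upper bounds let $\pi$ be a transposition, so that $b=2-c'$. If $c'\geq3$, then $G$ is never transitive. If $c'=2$ and $g>1$, then a transitive $G$ is always imprimitive, by Lemma~\ref{lem:theta}. If $c'=2$ and $g=1$, then $\kappa=2\ell(n-\ell)/n^2$. If $c'=1$, then $\theta=\varphi(n)/n$.

For the lower bounds let $\pi\neq1$ be arbitrary. If $\pi'$ is an $n$-cycle, then $b\geq1$, so $\theta\geq\varphi(n)/n$ and Theorem~\ref{thm:criteria}(1) applies. If $\pi'$ has two cycles of coprime lengths, we may assume $\ell\gg n$, so that $c'_1=c'_2=0$. If $s\to\infty$, then $\lambda\leq2e^{-s\ell/n}\to0$ and the probability tends to $1$. If $s$ is bounded, then $\rho=\theta=1$. Moreover $\kappa\geq2\ell(n-\ell)/n^2$, because $\Gamma$ is connected as soon as two given points of a cycle of $\pi_0$ are sent to different cycles of $\pi'$.
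\end{proof}

\end{document}
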